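\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dG}{\delta_{\mathcal{G}}}
\newcommand{\HG}{H_{\mathcal{G}_1}}
\newcommand{\Texit}{T_{\mathrm{exit}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hyp}[1]{\smallskip\noindent(\textbf{#1})}

\begin{document}
\begin{center}
{\bf Gradient Invariance of Slow Flows: An Energy Dissipation Proof.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
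\end{center}

\bigskip
\noindent{\bf Abstract.}
A theorem of Guckir Cakir and Promislow states that the slow flow near a quasi-steady manifold of an energy survives, up to reparameterization, a change of the gradient that drives the descent. Its proof passes through a constrained eigenvalue count, a perturbation analysis of eigenfunctions, and the spectral renormalization (SRN) theorem. We give a self-contained proof in which the attraction to the manifold follows from one differential inequality, the reduced flow from one identity, and the spectral gap from the min-max principle. The proof works under the original smallness condition and gives a smaller error in the reduced flow. It also recovers the companion theorem, that the SRN hypotheses imply those of the energy landscape (EL) method. Some clauses of the original statement are false if taken literally, and we give examples that fix their meaning. In particular the reparameterization is in general a moving frame rather than a change of coordinates.

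\section{Introduction}

A dissipative model is specified by two choices: an energy $J$, defined on a Hilbert space $H$, and a mechanism by which that energy is lost. If the variational derivative is taken in a larger Hilbert space $X$, the mechanism is a non-negative, self-adjoint operator $\cG$, the gradient, and the model reads
$$u_t=-\cG\nabla_XJ(u).$$
The Allen-Cahn and Cahn-Hilliard equations, for instance, differ only in the second choice. A manifold $\cM$ of approximate critical points belongs to the energy alone, and one expects the slow motion of nearby orbits to depend upon $\cG$ only through the way that length is measured on $\cM$.

Guckir Cakir and Promislow, \cite{GP}, made this precise. They assume that the flow of the simplest gradient, an orthogonal projection, satisfies the SRN hypotheses of \cite{Prom} with a residual of size $\delta$, and they measure a second gradient by a scaling parameter $\rho$. Their gradient invariance theorem, \cite[Theorem 2.8]{GP}, asserts that if $\delta\rho^3\ll1$ then the second flow inherits the SRN hypotheses, the attraction to $\cM$, and the form of the reduced equations. A companion result, \cite[Theorem 2.4]{GP}, derives the EL assumptions of \cite{BFK} from the SRN hypotheses. The proofs obtain coercivity from the constrained index formula of \cite[Chapter 5]{KP} and then estimate the slow eigenfunctions of the new linearization. The nonlinear analysis is imported from the renormalization theorem of \cite{Prom}, which was built for systems with no gradient structure. We know of no other proof.

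We use the gradient structure directly. The excess of the energy of an orbit over that of its projection onto $\cM$ is the quantity studied by Otto and Reznikoff, \cite{OR}, whose argument was adapted to a pair of norms by Scholtes and Westdickenberg, \cite{SW}. Our differential inequality is a version of theirs. We extract the reduced flow by differentiating an orthogonality condition, a device familiar from \cite{CP,FH}. Zhang, \cite{Zhang}, combined this device with a Lyapunov functional in an abstract setting, for one fixed gradient. The point particular to the present proof is to use a different projection for each task. The energy is measured from the $X$-orthogonal projection, where coercivity does not involve $\cG$, and this brings the orbit within $O(\delta\rho)$ of $\cM$. The velocity is read from the $\cG$-orthogonal projection, which exists out to a distance of order $\rho^{-2}$. The two are compatible when $\delta\rho^3\ll1$. Neither step uses the spectrum of the new linearization. Its gap is obtained separately, by the min-max argument behind Ostrowski's quantitative law of inertia, \cite{Ost}. Beyond calculus we use only the textbook spectral theory of closed, semibounded quadratic forms, \cite{RS}.

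The statement in \cite{GP} requires care at three points. Some of its constants must depend upon $\rho$. When $\dim\cM\geq2$ the reparameterization exists as a frame on $\cM$, but need not come from coordinates. In the same case the slow eigenspace has a smooth basis, but its individual eigenvectors need not be continuous. We prove the theorem with these readings, and show in the Appendix that each of the stronger readings is false. Section 2 contains the complete proofs, and Section 3 comments on the Functionalized Cahn-Hilliard (FCH) energy.

\section{The Energy Dissipation approach for Quasi-Steady Flows}

We recall the hypotheses of \cite{GP}, prove the EL result, and then use the same two lemmas to prove gradient invariance.

\subsection{The Spectral Renormalization Hypotheses}\label{s:hyp}

Let $H\subset X\subset H'$ be real Hilbert spaces with $\|\cdot\|_X\le\|\cdot\|_H$. Let $\Pi_0$ be the orthogonal projection onto a closed subspace $X_0\subset X$ of finite codimension, and set $H_0:=H\cap X_0$. A \emph{gradient} is a non-negative, self-adjoint operator $\cG$ with kernel $X_0^\perp$ and a bounded inverse on $X_0$. As in \cite{GP} time is scaled so that $\cG\geq1$ on $X_0$. With $\cG_1:=\cG^{1/2}$ and $\ip{v}{h}_\cG:=\ip{\cG_1^{-1}v}{\cG_1^{-1}h}_X$ we have
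$$\|v\|_\cG\le\|v\|_X\le\|v\|_H,\qquad v\in H_0.$$
The energy $J:H\to\R$ is smooth, and well-posedness of $u_t=-\cG\nabla_XJ(u)$ is part of the setting. That is, orbits are continuous in $H$, are $C^1$ in $X$ for $t>0$, persist while they remain near the manifold, and satisfy
\begin{equation}\label{e:flow}
\ip{u_t}{h}_\cG=-J'(u)h\quad(h\in H_0),\qquad \frac{d}{dt}J(u)=-\|u_t\|_\cG^2 .
\end{equation}

The manifold $\cM=\Phi(\cP)$ is closed in $H$, where $\Phi:\cP\subset\R^n\to H$ is smooth, and its tangent plane is $\cT_p=\Phi'(p)\R^n$. We write $b=b_p$ for the bilinear form $J''(\Phi(p))$ on $H_0$, and $\cL=\cL_p$ for the associated self-adjoint operator in $X_0$. The residual and the nonlinearity are defined by
\begin{equation}\label{e:expand}
-\Pi_0\nabla_XJ(\Phi(p)+v)=\cR(p)-\cL_pv+\cN(v),\qquad \|\cN(v)\|_H\le C\|v\|_H^r,
\end{equation}
where the bound is assumed for some $r>1$ and all small $v\in H_0$. The following hypotheses concern the base gradient $\Pi_0$, and hold uniformly in $p$ for a sufficiently small $\delta>0$.

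\hyp{H0} $\|\cR\|_H\le C_0\delta$.

\hyp{H1} The spectrum of $\cL$ lies in $[-c_0\delta,c_0\delta]\cup[k_s,\infty)$, with $k_s>0$. The slow space $Y_p$, associated to the first interval, has dimension $n$.

\hyp{H2} The $C_0$ semigroup $e^{-t\cL}$ satisfies $\|e^{-t\cL}v\|_H\le C_2e^{-k_st}\|v\|_H$ on $H_0\cap Y_p^\perp$.

\hyp{H3} An orthonormal eigenbasis $\{\psi_i\}$ of $Y_p$ satisfies $\|\psi_i-\partial_{p_i}\Phi\|_H\le C_3\delta$.

\hyp{H4} $\|\psi_i\|_H+\|\nabla_p^2\psi_i\|_H\le C_4$.

\hyp{EH1} The manifold lies in the invariant plane $u_0+X_0$ of the initial data $u_0$.

\hyp{EA} There are $\mu_e,\gamma_e>0$ with $b(v,v)+\gamma_e\|v\|_X^2\geq\mu_e\|v\|_H^2$ on $H_0$.

\smallskip
The last two are not repeated in the statement of \cite[Theorem 2.8]{GP}, but enter its proof through Lemma 2.6 and Corollary 2.7 there. Example \ref{x:EA} shows that the theorem fails without (\textbf{EA}).

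We make two conventions explicit. First, smoothness is uniform: the derivatives of $\Phi$ of orders one to three, and those of $J$ of orders two to four at points of the manifold, are bounded. Orders above two are used only to transfer (\textbf{H4}). Second, so that we may project near the edge of $\cM$, all hypotheses are taken to hold within a fixed distance $2d>0$ of $\cP$. Equivalently, one stays a fixed distance inside the parameter domain. Neighborhoods of $\cM$ are taken in $u_0+H_0$. The positive constants $c$ and $C$ may depend upon the constants in the hypotheses, but never upon $p$, $\delta$, $\cG$, or $\rho$.

\subsection{The Energy Landscape Estimates}

The EL assumptions are the following.

\hyp{A0} The energy varies by at most $\delta_0$ over $\cM$.

\hyp{A1} For $d_H(u,\cM)<\eta$ there is a projection $\Pi_\cM u=\Phi(q)$ whose remainder $z:=u-\Phi(q)$ satisfies $\|z\|_H\le c_1d_H(u,\cM)$.

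\hyp{A2} For these $u$ we have $J(u)-J(\Phi(q))=-\ip{\cR}{z}_X+\frac12b(z,z)+\cN_E(z)$, where
$$|\ip{\cR}{z}_X|\le\delta_2\|z\|_H,\qquad \tfrac12b(z,z)\geq\mu_2\|z\|_H^2,\qquad|\cN_E(z)|\le c_2\|z\|_H^{1+r}.$$
They determine the two radii
$$\eta^*:=\min\Big\{\eta,\frac1{c_1}\Big(\frac{\mu_2}{2c_2}\Big)^{\frac1{r-1}}\Big\},\qquad
\eta_*:=\frac{\delta_2}{\mu_2}+\sqrt{\frac{\delta_2^2}{\mu_2^2}+2\,\frac{\delta_0+\delta_1}{\mu_2}}.$$

\begin{thm}[{\cite[Theorem 2.4]{GP}}]\label{t:EL}
The hypotheses of Section \ref{s:hyp} imply {\rm(\textbf{A1})} and {\rm(\textbf{A2})}, with $\delta_2=C_0\delta$. Suppose also that {\rm(\textbf{A0})} holds, that $J(u_0)\le\sup_\cM J+\delta_1$, and that $\eta_*<\eta^*$. Then for every gradient, an orbit that starts within $\eta^*$ of $\cM$ has the form $u=\Phi(q(t))+z(t)$ with $\|z\|_H\le\eta_*$ until $q$ leaves $\cP$.
\end{thm}

The proof rests on two lemmas. The first does not involve the gradient.

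\begin{lem}\label{l:coer}
For $\tau=\Phi'(p)\xi$ the quantities $|\xi|$, $\|\tau\|_X$, and $\|\tau\|_H$ are uniformly equivalent, and
\begin{equation}\label{e:tan}
|b(\tau,h)|\le C\delta\|\tau\|_H\|h\|_H,\qquad h\in H_0.
\end{equation}
There is a constant $\mu>0$ such that every $z\in H_0$ with $z\perp_X\cT_p$ satisfies
\begin{equation}\label{e:coer}
b(z,z)\geq(k_s-C\delta^2)\|z\|_X^2,\qquad b(z,z)\geq\mu\|z\|_H^2.
\end{equation}
\end{lem}

\begin{proof}
The vector $y=\sum\xi_i\psi_i$ satisfies $\|y\|_X=|\xi|$, $\|y\|_H\le C|\xi|$, and $\|\cL y\|_X+\|\tau-y\|_H\le C\delta|\xi|$. This gives the equivalence and \eqref{e:tan}. Next, $|\ip{z}{\psi_i}_X|=|\ip{z}{\psi_i-\partial_{p_i}\Phi}_X|\le C\delta\|z\|_X$, so the first bound in \eqref{e:coer} follows from (\textbf{H1}) and the spectral theorem. As in \cite{GP}, (\textbf{EA}) then gives $\mu_e\|z\|_H^2\le(1+2\gamma_e/k_s)\,b(z,z)$.
\end{proof}

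The second lemma supplies both of our projections. It applies to any gradient and any $\rho\geq1$ for which
\begin{equation}\label{e:metric}
|\xi|\le C\rho\|\Phi'(p)\xi\|_\cG,\qquad\xi\in\R^n.
\end{equation}
By Lemma \ref{l:coer} this includes $\cG=\Pi_0$ with $\rho=1$.

\begin{lem}\label{l:proj}
Assume \eqref{e:metric}. There are constants $\epsilon\in(0,d/2)$ and $\eta_1>0$ with the following property. If $u=\Phi(q)+z$, with $\mathrm{dist}(q,\cP)\le d$, $z\in H_0$, and $\rho^2\|z\|_H<\eta_1$, then there is exactly one $p$ for which $v:=u-\Phi(p)$ satisfies
$$v\perp_\cG\cT_p,\qquad|p-q|<\epsilon/\rho,\qquad\rho^2\|v\|_\cG<\eta_1.$$
Locally $p$ is independent of $q$ and is a $C^1$ function of $u$ in the $X$ norm. Moreover
\begin{equation}\label{e:proj}
\|v\|_\cG\le\|z\|_H,\qquad|p-q|+\|v\|_H\le C\rho\|z\|_H.
\end{equation}
\end{lem}

\begin{proof}
Let $B$ be the closed ball of radius $\epsilon/\rho$ about $q$. For small $\epsilon$, Taylor's formula and \eqref{e:metric} give $\|\Phi(p')-\Phi(p)\|_\cG\geq c\rho^{-1}|p'-p|$ on $B$. A minimizer $p$ of $\|u-\Phi(\cdot)\|_\cG^2$ over $B$ has $\|v\|_\cG\le\|z\|_\cG$, hence $\|\Phi(p)-\Phi(q)\|_\cG\le2\|z\|_H$, and \eqref{e:proj} follows. For small $\eta_1$ it is therefore interior to $B$, so that $v\perp_\cG\cT_p$. Conversely, if $p$ has the three stated properties then for $p'\in B$
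$$\|u-\Phi(p')\|_\cG^2-\|v\|_\cG^2=\|\Phi(p')-\Phi(p)\|_\cG^2-2\ip{v}{\Phi(p')-\Phi(p)}_\cG\geq(c-C\eta_1)\rho^{-2}|p'-p|^2.$$
Thus $p$ is the only minimizer and is non-degenerate. The implicit function theorem gives the remaining claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:EL}]
Apply Lemma \ref{l:proj}, with $\cG=\Pi_0$ and $\rho=1$, at a point of $\cM$ within $2d_H(u,\cM)$ of $u$. This gives (\textbf{A1}), with some $c_1\geq1$ and
\begin{equation}\label{e:Xdec}
u=\Phi(q)+z,\qquad z\perp_X\cT_q.
\end{equation}
For any such decomposition with $z$ small, (\textbf{A2}) follows from (\textbf{H0}), \eqref{e:coer}, and \eqref{e:expand}, with $\mu_2=\mu/2$ and $\cN_E(z)=-\int_0^1\ip{\cN(sz)}{z}_X\,ds$. Recentering the lemma at the current value of $q$ continues \eqref{e:Xdec} along an orbit of any gradient, with $q$ continuous and $C^1$ for $t>0$, for as long as $\|z\|_H\le\eta_1/2$ and $\mathrm{dist}(q,\cP)\le d$.

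Choose $\eta$ with $c_1\eta\le\eta_1/2$. Initially $\|z\|_H<c_1\eta^*$. While $\|z\|_H\le c_1\eta^*$ and $q\in\cP$, the decay of the energy gives the inequality of \cite{BFK},
$$\tfrac12\mu_2\|z\|_H^2-\delta_2\|z\|_H\le J(u)-J(\Phi(q))\le\delta_0+\delta_1 .$$
Hence $\|z\|_H\le\eta_*<c_1\eta^*$, and by continuity the bound persists.
\end{proof}

\subsection{Gradient Invariance via Energy Dissipation}

Fix a gradient $\cG$ and a parameter $\rho\geq1$, and set $\dG:=\delta\rho^3$. The space $\HG:=\cG_1^{-1}H_0$ carries the norm $\|w\|_{\HG}:=\|\cG_1w\|_H$. The decomposition introduced in \cite{GP},
\begin{equation}\label{e:Gdec}
u=\Phi(p)+\rho^{-1}\cG_1w,\qquad w\perp_X\cG_1^{-1}\cT_p,
\end{equation}
says that $v:=u-\Phi(p)$ is $\cG$-orthogonal to $\cT_p$. It brings the flow to the symmetric form
\begin{equation}\label{e:wflow}
\rho\,\cG_1^{-1}\Phi'(p)\dot p+w_t=\rho\,\cG_1\cR-\cG_1\cL\cG_1w+\rho\,\cG_1\cN(\rho^{-1}\cG_1w),
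\end{equation}
where $\cG_1\cL\cG_1$ is the operator of the form $b(\cG_1\cdot,\cG_1\cdot)$. The hypotheses on the gradient are

\hyp{EH2} $\rho\|\cG_1\cN(\rho^{-1}\cG_1w)\|_{\HG}\le C\|w\|_{\HG}^2$ for small $w\in\HG$.

\hyp{EH3} $\|\cG_1\cR\|_{\HG}\le C\rho^2\delta$, and $\|\cG_1\tau\|_X\le C\rho\|\tau\|_X$ for all $\tau\in\cT_p$.

\smallskip
A \emph{normalized frame} is a choice of basis $\{e_i(p)\}$ of each $\cT_p$ with $\ip{e_i}{e_j}_\cG=\delta_{ij}+O(\dG)$. It defines reparameterized velocities $\dot{\tilde p}_i$ through
$$\dot\Phi:=\Phi'(p)\dot p=\sum_i\dot{\tilde p}_i\,e_i.$$
If $e_i=\partial\Phi/\partial\tilde p_i$ for a change of coordinates $\tilde p=\tilde p(p)$, these are the time derivatives of the new coordinates.

\begin{thm}[{Gradient invariance, cf.\ \cite[Theorem 2.8]{GP}}]\label{t:main}
Assume the hypotheses of Section \ref{s:hyp}, {\rm(\textbf{EH2})}, and {\rm(\textbf{EH3})}, and fix $k\in(0,k_s)$. There are constants $\eta_0,M_0>0$, independent of $\cG$, $\rho$, and $\delta$, such that the following hold when $\dG$ is sufficiently small.

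\smallskip\noindent
{\rm(a)} If $d_0:=d_H(u_0,\cM)\le\eta_0$, then the orbit has the decomposition \eqref{e:Xdec}, with
\begin{equation}\label{e:zbound}
\|z(t)\|_H\le M_0\big(d_0e^{-kt}+\rho\delta\big),
\end{equation}
up to the first time $\Texit$ at which $\mathrm{dist}(q,\cP)=d$. Let $t_0\geq0$ be the least time with $\rho^2d_0e^{-kt_0}\le\eta_0$. For $t_0\le t<\Texit$ the orbit also has the decomposition \eqref{e:Gdec}, with
\begin{equation}\label{e:wbound}
\|w(t)\|_{\HG}\le M_0\big(\eta_0e^{-k(t-t_0)}+\dG\big).
\end{equation}

\noindent
{\rm(b)} For $T_1:=t_0+k^{-1}|\ln(\dG/\eta_0)|<t<\Texit$, and in every normalized frame,
\begin{equation}\label{e:ode}
\dot{\tilde p}_i=\ip{\cR(p)}{e_i}_X+O(\rho^{-1}\dG^2),\qquad i=1,\dots,n.
\end{equation}
Suppose $t_0<\Texit$ and $p(t_0)\in\cP$. If $p(t_0)$ is at least $d$ from $\partial\cP$, then $p$ remains in $\cP$, and $t<\Texit$, for a time at least $c\,\dG^{-1}$. If $\cP$ is forward invariant then $\Texit=\infty$.

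\smallskip\noindent
{\rm(c)} The system \eqref{e:wflow} satisfies {\rm(\textbf{H0})}--{\rm(\textbf{H4})} for the pair $\HG\subset X$, with the same $k_s$, with $\dG$ in place of $\delta$, and with $\cG_1^{-1}e_i$ in place of $\partial_{p_i}\Phi$ for a normalized frame. Here {\rm(\textbf{H3})} holds for every orthonormal basis of the slow space, eigenbases included, each with its own frame, and {\rm(\textbf{H4})} holds for a suitable orthonormal basis, whose frame is smooth. We have $C_2\le C\rho$, and $C_4$ is bounded by a constant times a power of $\rho$. The other constants are independent of $\rho$.
\end{thm}

\begin{remark}
The bound \eqref{e:wbound} holds a fortiori for $\tilde w=\rho^{-1}w$, the quantity estimated in \cite{GP}, and the error in \eqref{e:ode} improves on the $O(\dG^{1+r},\dG^2)$ there by a factor of $\rho$. We have $t_0=0$ for data within $\eta_0\rho^{-2}$ of $\cM$, and $t_0\le2k^{-1}\ln\rho$ in general. Any coordinates for which \eqref{e:wflow} satisfies (\textbf{H3}) give a normalized frame, so \eqref{e:ode} holds in such coordinates whenever they exist. For $n=1$ they always do, and the basis in (\textbf{H4}) is an eigenvector.
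\end{remark}

\begin{proof}
Let $Q$ be the $X$-orthogonal projection onto $\cT_p$. For $h\in X_0$ we have $\|Qh\|_X^2=\ip{\cG_1^{-1}h}{\cG_1Qh}_X$, so (\textbf{EH3}) and Lemma \ref{l:coer} give
\begin{equation}\label{e:key}
\|Qh\|_H\le C\rho\|h\|_\cG .
\end{equation}
Taking $h\in\cT_p$ we obtain \eqref{e:metric}.

\medskip\noindent\emph{{\rm(a)} Attraction.}
We follow the decomposition \eqref{e:Xdec}, for which $\|z(0)\|_H\le c_1d_0$. Differentiating the relations $\ip{z}{\partial_{q_i}\Phi}_X=0$ and summing against $\dot q_i$ yields
$$\|\Phi'\dot q\|_X^2-\ip{z}{\Phi''(\dot q,\dot q)}_X=\ip{Qu_t}{\Phi'\dot q}_X,$$
so that $|\dot q|\le C\rho\|u_t\|_\cG$ while $z$ is small. Define $\theta\in(0,\frac12)$ by $k=k_s(1-\theta)^2(1-2\theta)/(1+\theta)$. By \eqref{e:flow}, (\textbf{H0}), and Young's inequality, the energy gap $E:=J(u)-J(\Phi(q))$ obeys
\begin{equation}\label{e:Edot}
\dot E=-\|u_t\|_\cG^2+\ip{\cR}{\Phi'\dot q}_X\le-(1-\theta)\|u_t\|_\cG^2+C\rho^2\delta^2.
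\end{equation}
We compare both the gap and the dissipation to $\beta:=b(z,z)\geq\mu\|z\|_H^2$. There is a constant $\eta_2\in(0,\eta_1/2)$ such that, while $\|z\|_H\le\eta_2$, the bound \eqref{e:Edot} holds and the expansions \eqref{e:expand} and (\textbf{A2}) give
\begin{equation}\label{e:compare}
|2E-\beta|+|J'(u)z-\beta|\le C\delta\|z\|_H+C\|z\|_H^{1+r}\le\theta\beta+C\delta^2.
\end{equation}
For $\kappa:=(1-\theta)k_s$ we have $\kappa\|z\|_\cG^2\le\kappa\|z\|_X^2\le\beta$, by \eqref{e:coer}. Expanding $\|u_t+\kappa z\|_\cG^2\geq0$ and using \eqref{e:flow} we find
$$\|u_t\|_\cG^2\geq\kappa\big(2J'(u)z-\beta\big)\geq\kappa(1-2\theta)\beta-C\delta^2\geq2\kappa\,\frac{1-2\theta}{1+\theta}\,E-C\delta^2.$$
With this bound \eqref{e:Edot} becomes
$$\dot E\le-2kE+C\rho^2\delta^2 .$$
Integrating, and using \eqref{e:compare} at times $0$ and $t$, we obtain \eqref{e:zbound}. For small $\eta_0$ and $\dG$ this keeps $\|z\|_H$ below $\eta_2/2$, so by continuity the estimate persists up to $\Texit$.

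For $t\geq t_0$ set $\sigma:=\eta_0e^{-k(t-t_0)}+\dG$. Then $\rho^2\|z\|_H\le C\sigma$ is small, and Lemma \ref{l:proj}, now applied with $\cG$, gives the decomposition \eqref{e:Gdec}, with $|p-q|<d/2$ and
\begin{equation}\label{e:v}
\|w\|_{\HG}=\rho\|v\|_H\le C\sigma,\qquad\rho^2\|v\|_\cG\le C\sigma.
\end{equation}
This proves \eqref{e:wbound}.

\medskip\noindent\emph{{\rm(b)} The reduced flow.}
Let $\tau=\Phi'(p)\xi$. Differentiating $\ip{v}{\Phi'(p)\xi}_\cG=0$ with $\xi$ fixed, and using \eqref{e:flow} and \eqref{e:expand}, gives the identity
\begin{equation}\label{e:mod}
\ip{\dot\Phi}{\tau}_\cG-\ip{\cR}{\tau}_X=-b(v,\tau)+\ip{\cN(v)}{\tau}_X+\ip{v}{\Phi''(\dot p,\xi)}_\cG .
\end{equation}
Suppose $\|\tau\|_\cG=1$, so that $|\xi|+\|\tau\|_H\le C\rho$. In view of \eqref{e:v}, the first term on the right is at most $C\delta\sigma$ in modulus, by \eqref{e:tan}. The second is at most $\|\cG\cN(v)\|_H\le C\rho^{-1}\sigma^2$, by (\textbf{EH2}). The third is at most $C\sigma\|\dot\Phi\|_\cG$, by \eqref{e:metric}. Also $|\ip{\cR}{\tau}_X|\le C\rho\delta$. Choosing $\tau$ parallel to $\dot\Phi$ and absorbing the third term, we obtain
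\begin{equation}\label{e:speed}
|\dot p|\le C\rho\|\dot\Phi\|_\cG\le C(\dG+\sigma^2).
\end{equation}
For $t>T_1$ we have $\sigma\le2\dG$, and the same three bounds give
\begin{equation}\label{e:inv}
\big|\ip{\dot\Phi}{\tau}_\cG-\ip{\cR}{\tau}_X\big|\le C\rho^{-1}\dG^2\|\tau\|_\cG,\qquad\tau\in\cT_p.
\end{equation}
In a normalized frame $\ip{\dot\Phi}{e_i}_\cG=\dot{\tilde p}_i+O(\dG\|\dot\Phi\|_\cG)$, so \eqref{e:ode} follows from \eqref{e:speed} and \eqref{e:inv}. Integrating \eqref{e:speed} gives $|p(t)-p(t_0)|\le C\eta_0^2+C\dG(t-t_0)$. Since $|p-q|<d/2$, a finite $\Texit$ is reached only after $p$ has left $\cP$. The statements on the exit time follow for small $\eta_0$.

\medskip\noindent\emph{{\rm(c)} The spectral hypotheses.}
For \eqref{e:wflow}, the bound (\textbf{H0}) is the first half of (\textbf{EH3}), and the nonlinear bound is (\textbf{EH2}). The map $w\mapsto\cG_1w$ carries the norms of $X$ and $\HG$ to $\|\cdot\|_\cG$ and $\|\cdot\|_H$. It therefore suffices to study the unchanged form $b$, with domain $H_0$, in the $\cG$-inner product.

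For $v\in H_0$ put $z=v-Qv$. From Lemma \ref{l:coer} and \eqref{e:key},
\begin{equation}\label{e:lower}
b(v,v)\geq\tfrac\mu2\|z\|_H^2-C\delta\|Qv\|_H^2\geq\tfrac\mu2\|z\|_H^2-C\delta\rho^2\|v\|_\cG^2,
\end{equation}
and a second use of \eqref{e:key} gives
\begin{equation}\label{e:equiv}
c\rho^{-2}\|v\|_H^2\le b(v,v)+\|v\|_\cG^2\le C\|v\|_H^2 .
\end{equation}
Thus $b$ is closed and semibounded. It defines a self-adjoint operator $A\geq-C\delta\rho^2$ in the $\cG$-completion of $H_0$, unitarily equivalent to $\cG_1\cL\cG_1$. On the $n$-dimensional space $\cT_p$ we have $b(v,v)\le C\delta\rho^2\|v\|_\cG^2$. On $H_0\cap Y_p^\perp$, which has codimension $n$, we have $b(v,v)\geq k_s\|v\|_X^2\geq k_s\|v\|_\cG^2$. By the min-max principle the spectrum of $A$ below $k_s$ consists of exactly $n$ eigenvalues, all $O(\delta\rho^2)$. This is (\textbf{H1}).

Let $P$ be the spectral projection for these eigenvalues. If $h\in H_0$ and $Ph=0$, then $k_s\|h\|_\cG^2\le b(h,h)$, and \eqref{e:equiv} reduces to
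\begin{equation}\label{e:stable}
c\rho^{-2}\|h\|_H^2\le b(h,h)\le C\|h\|_H^2.
\end{equation}
By the spectral theorem $e^{-tA}$ is strongly continuous on the form domain, and $b(e^{-tA}h,e^{-tA}h)\le e^{-2k_st}b(h,h)$. This is (\textbf{H2}), with $C_2\le C\rho$.

For $\tau\in\cT_p$ and $h=\tau-P\tau$ we have $b(h,h)=b(\tau,h)\le C\delta\rho\|\tau\|_\cG\|h\|_H$, so \eqref{e:stable} gives
$$\|\tau-P\tau\|_H\le C\dG\|\tau\|_\cG.$$
Hence $P$ maps $\cT_p$ bijectively onto the slow space. The preimages $e_i$ of any $\cG$-orthonormal basis $\{\chi_i\}$ of that space satisfy $\|\chi_i-e_i\|_H\le C\dG$, and so form a normalized frame. This is (\textbf{H3}).

Finally, on the circle $|\zeta|=k_s/2$ the ratio $(1+\lambda)/(\zeta-\lambda)$ is bounded for $\lambda$ in the spectrum of $A$. By \eqref{e:equiv}, the complexified map $\zeta\cG^{-1}-\cL_p:H_0\to H_0'$ therefore has an inverse of norm at most $C\rho^2$. The map itself has two bounded derivatives in $p$. From the Riesz formula
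$$P=\frac1{2\pi i}\oint_{|\zeta|=k_s/2}(\zeta\cG^{-1}-\cL_p)^{-1}\cG^{-1}\,d\zeta,$$
the vectors $P\partial_{p_i}\Phi$ and their first two derivatives are bounded in $H$ by a constant times a power of $\rho$. Their $\cG$-Gram matrix is at least $c\rho^{-2}$, so the Gram-Schmidt process yields a smooth orthonormal basis with bounds of the same form. This is (\textbf{H4}).
\end{proof}

\begin{remark}\label{r:weak}
If $J'''$ is bounded near $\cM$, then $|\ip{\cN(v)}{h}_X|\le C\|v\|_H^2\|h\|_H$, where the bracket is the pairing of $H'$ with $H$. This weak bound suffices for (\textbf{A2}), for \eqref{e:compare}, and for the second term in \eqref{e:mod}. In that case parts (a) and (b) require neither the bound in \eqref{e:expand}, nor (\textbf{EH2}), nor the first half of (\textbf{EH3}). The gradient is restricted only through its action on the tangent planes. The hypothesis (\textbf{H2}) for the base gradient is never used.
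\end{remark}

\section{Gradient Invariance in FCH Gradient Flows}

The application in \cite{GP} is to the energy
$$J(u)=\frac12\int_0^L\big(u_{xx}-W'(u)\big)^2dx,$$
with $W$ a smooth double well and $L\gg1$. Here $X=L^2(0,L)$, the space $X_0$ consists of the functions of zero mass, and the gradients are the powers $\cG=\big(-(L/\pi)^2\partial_x^2\big)^s$ of the Neumann Laplacian, for $s\in[0,1]$. We take $H$ to be $H^2(0,L)$ with Neumann conditions. As an illustration, suppose that the $n$-pulse manifold satisfies the smoothness conventions and the base hypotheses (\textbf{H0}), (\textbf{H1}), (\textbf{H3}), (\textbf{H4}), and (\textbf{EH1}). These are the subject of \cite[Sections 3.1 and 3.2]{GP}, and we do not rederive them.

The change of gradient then takes a few lines. Since $\Phi$ and $\Phi_{xx}$ are bounded functions, $b(v,v)\geq\frac12\|v_{xx}\|_{L^2}^2-C\|v\|_{L^2}^2$, which gives (\textbf{EA}). The embedding $H^2\subset L^\infty$ bounds $J'''$ near $\cM$, so Remark \ref{r:weak} applies. For a tangent vector, the inequality $\lambda^s\le1+\lambda$ and Lemma \ref{l:coer} give
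$$\|\cG_1\tau\|_{L^2}\le(L/\pi)^s\|\tau\|_{H^1}\le CL^s\|\tau\|_{L^2}.$$
We may thus take $\rho=L^s$. If $\delta L^{3s}\ll1$, then by \eqref{e:inv} the pulse positions satisfy
$$\sum_{j=1}^n\ip{\partial_{p_i}\Phi}{\partial_{p_j}\Phi}_\cG\,\dot p_j=-\partial_{p_i}J(\Phi(p))+O(L^{5s}\delta^2),\qquad T_1<t<\Texit.$$
At leading order the gradient appears only in the matrix on the left.

\section{Appendix}
\small
These examples are not used in the proofs. They show that the qualifications in Theorem \ref{t:main} cannot be removed. In each of them $X_0=X$, and in the first three $H=X$ is Euclidean and all the hypotheses of the theorem hold for every small $\delta$. We write $S=\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$.

\begin{example}[Dependence upon $\rho$]
In $\R^3$ let $J=\frac12(x_2^2+x_3^2)$, let $\cM$ be the $x_1$-axis, and take
$$\cG=\begin{pmatrix}1+\frac32\rho^2&\rho&\rho\\ \rho&2&0\\ \rho&0&3\end{pmatrix}\geq1.$$
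The vectors $a=(\rho,2,0)$ and $a'=(\rho,0,3)$ are $\cG$-orthogonal to $\cM$, and are eigenvectors of $\cG\cL$ with eigenvalues $2$ and $3$. The orbit $e^{-2t}a-e^{-3t}a'$ starts at $(0,2,-3)$ and has norm at least $c\rho$ at $t=1$. Thus $C_2\geq c\rho$. By scaling this orbit we see that \eqref{e:wbound} cannot hold, even for $\tilde w$, with $t_0=0$ and with $\eta_0,M_0$ independent of $\rho$. The $\cG$-unit tangent vector has length $(1+\frac23\rho^2)^{1/2}$, so also $C_4\geq c\rho$. Since $b(a,a)=4$, the factor $\rho^{-2}$ in \eqref{e:stable} is sharp. This factor is missing from \cite[Corollary 2.7]{GP}.
\end{example}

\begin{example}[Frames and coordinates]
In $\R^4$ let
$$J=\tfrac18(x_1^2+x_2^2-1)^2+\tfrac18(x_3^2+x_4^2-1)^2,\qquad\Phi=(\cos p_1,\sin p_1,\cos p_2,\sin p_2),$$
with $\cP=[0,\pi]^2$, with $\|x\|_\cG^2=\frac23(|x|^2+x_2x_4)$, and with $\rho$ fixed. The metric induced on $\cM$ is $\frac23(dp_1^2+2\cos\omega\,dp_1dp_2+dp_2^2)$, where $\cos\omega=\frac12\cos p_1\cos p_2$. Its Gauss curvature, $-\frac32\omega_{p_1p_2}/\sin\omega$, equals $\frac34$ at $(\frac\pi2,\frac\pi2)$. Coordinates satisfying (\textbf{H3}) for \eqref{e:wflow} would map a fixed neighborhood of this point into the plane with bi-Lipschitz constant $1+O(\dG)$. Letting $\delta\to0$, every small geodesic disc about the point would have its Euclidean area, which contradicts the non-zero curvature.
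\end{example}

\begin{example}[Bases and eigenvectors]
In $\R^3$ let $J=\frac12x_3^2+\frac\delta6(x_1^3+x_2^3)$ and $\Phi=(p_1,p_2,0)$ for $|p|\le1$, and take $\cG_1=S\oplus1$. The eigenvectors of $\cL=\mathrm{diag}(\delta p_1,\delta p_2,1)$ are constant. The slow block of $\cG_1\cL\cG_1$ is $\delta S\,\mathrm{diag}(p_1,p_2)S$. Its eigendirections are $(2,1)$ and $(1,-2)$ on the punctured $p_1$-axis, but $(1,2)$ and $(2,-1)$ on the punctured $p_2$-axis. No eigenbasis is continuous at $p=0$.
\end{example}

\begin{example}[The role of (\textbf{EA})]\label{x:EA}
On $X=\R\oplus\bigoplus_{j\geq1}\R^2$ let $\cL=0\oplus\bigoplus L_j$, where $L_j=\mathrm{diag}(j^2,j^4)$. Let $H$ be the domain of $\cL$, let $J=\frac12\ip{\cL u}{u}_X$, and let $\cM=\ker\cL$. Take $\cG=1\oplus\bigoplus G_j$, where $G_j=j^4L_j^{-1/2}SL_j^{-1/2}\geq1$. Then (\textbf{H0})--(\textbf{H4}) and (\textbf{EH1})--(\textbf{EH3}) hold, with $\cR=\cN=0$. However
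$$L_je^{-tG_jL_j}L_j^{-1}=L_j^{1/2}e^{-tj^4S}L_j^{-1/2}$$
has the entry $\frac j2(e^{-3}-e^{-1})$ at $t=j^{-4}$. Thus (\textbf{H2}) fails for \eqref{e:wflow}, for every choice of $C_2$.
\end{example}

\end{document}
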